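\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\cp}{Cap}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\scat}{Scat}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\title{The capacity of the random walk range: from Gaussian tails to large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the sharp logarithmic asymptotics of both tails of the capacity of the random walk range in $\mathbb Z^5$, at every scale between the standard deviation and the mean. For the lower tail, this removes the logarithmic restriction in a theorem of Adhikari and Park and identifies the rate function at the transition scale $n^{1/2}(\log n)^{3/4}$. An upward deviation of size $x$ has cost $x^2/(4\sigma^2n\log(n/x))$. The method also gives lower tail moderate deviations in $\mathbb Z^4$ in the full range. Finally, for every $d\ge4$ we obtain the rate function for downward deviations of the order of the mean.
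\end{abstract}

\maketitle

\section{Introduction}

Let $(S_i)_{i\ge0}$ be a simple random walk on $\mathbb Z^d$, $d\ge4$, and let $\tau_A$ be the first positive time at which it visits a finite set $A$. The equilibrium measure and the capacity of $A$ are
\[
e_A(y)=\mathbf 1_A(y)\,\PP^y(\tau_A=\infty),\qquad \cp(A)=\sum_y e_A(y).
\]
We study the capacity of the range $\mathcal S_n=\{S_0,\dots,S_n\}$. Put $\varrho_n=1$ if $d\ge5$ and $\varrho_n=1/\log n$ if $d=4$. By \cite{JO} for $d\ge5$ and \cite{ASS1,ASS2} for $d=4$,
\begin{equation}\label{eq:lln}
\frac{\cp(\mathcal S_n)}{\varrho_n n}\to\gamma_d\in(0,\infty)\quad\text{almost surely and in }L^1,
\end{equation}
with $\gamma_4=\pi^2/8$. For $d=5$, Schapira \cite[Theorem A]{Sch} proved that
\begin{equation}\label{eq:var}
\var\cp(\mathcal S_n)\sim\sigma^2n\log n\quad\text{for some }\sigma\in(0,\infty).
\end{equation}
These are the only results on the capacity of the range that our proofs take as given.

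\subsection{Main Results}

Let $G(y)=\frac d2\Gamma(\frac d2-1)\pi^{-d/2}|y|^{2-d}$ be the Green's function of $\frac1{2d}\Delta$ on $\mathbb R^d$. For $d=4,5$, let $\tilde\kappa_d$ be the best constant in the generalized Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\frac1d\iint g^2(y)G(y-z)g^2(z)\,dy\,dz\le\tilde\kappa_d^4\,\|g\|_2^{6-d}\|\nabla g\|_2^{d-2},
\end{equation}
and set $c_d=\frac1{2d}(d\gamma_d^2\tilde\kappa_d^4)^{-2/(d-2)}$. Our first theorem covers all moderate downward deviations in dimension five with one formula.

\begin{theorem}\label{thm:lower}
Let $d=5$ and $\sqrt{n\log n}\ll x_n\ll n$. Then
\[
-\log\PP\big(\cp(\mathcal S_n)-\E\cp(\mathcal S_n)\le-x_n\big)\sim\min_{0\le y\le x_n}\left\{\frac{(x_n-y)^2}{2\sigma^2n\log n}+c_5\Big(\frac{y^2}{n}\Big)^{1/3}\right\}.
\]
\end{theorem}

Adhikari and Park \cite[Theorems 1 and 2]{AP} proved this for $x_n\ll n^{1/2}(\log n)^{3/4}$ and for $n^{1/2}(\log n)^{3/4}\ll x_n\ll n(\log n)^{-4}$. In each of those ranges only one term matters. Theorem~\ref{thm:lower} adds the scales between $n(\log n)^{-4}$ and $n$, as well as the transition, which turns out to be of first order.

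\begin{cor}\label{cor:transition}
Let $d=5$. For every $\lambda>0$,
\[
\lim_{n\to\infty}\frac{\log\PP\big(\cp(\mathcal S_n)-\E\cp(\mathcal S_n)\le-\lambda n^{1/2}(\log n)^{3/4}\big)}{\sqrt{\log n}}=-\min_{0\le y\le\lambda}\left\{\frac{(\lambda-y)^2}{2\sigma^2}+c_5y^{2/3}\right\}.
\]
The minimum equals $\lambda^2/(2\sigma^2)$ if and only if $\lambda\le\lambda_c:=2(2\sigma^2c_5/3)^{3/4}$. At $\lambda=\lambda_c$ it is attained at both $y=0$ and $y=\lambda_c/2$.
\end{cor}

The upper tail has no such transition. Instead, the effective variance decreases as the deviation grows.

\begin{theorem}\label{thm:upper}
Let $d=5$ and $\sqrt{n\log n}\ll x_n\ll n$. Then
\[
-\log\PP\big(\cp(\mathcal S_n)-\E\cp(\mathcal S_n)\ge x_n\big)\sim\frac{x_n^2}{4\sigma^2n\log(n/x_n)}.
\]
\end{theorem}

This was known for $x_n\ll n^{1/2}(\log n)^{3/4}$ \cite[Theorem 1]{AP}. Beyond that scale, Asselah and Schapira \cite{AS} had bounded the probability by $\exp(-cx_n^2/(n\log^3n))$.

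For downward deviations comparable to the mean, the constant from \eqref{eq:GN} gives way to a nonlinear variational problem. Write
\[
\cE(g)=\frac1{2d}\int_{\mathbb R^d}|\nabla g|^2,\qquad\mathcal F=\{g\in H^1(\mathbb R^d):\|g\|_2=1\}.
\]
The \emph{scattering length} of an integrable function $V\ge0$ is
\[
\scat(V)=\inf_{h\in C_c^\infty(\mathbb R^d)}\Big\{\cE(h)+\int V(1-h)^2\Big\}.
\]

\begin{theorem}\label{thm:large}
Let $b_n=n^{(d-4)/(d-2)}$ if $d\ge5$ and $b_n=\log n$ if $d=4$. For $0<u<\gamma_d$,
\[
\lim_{n\to\infty}\frac1{b_n}\log\PP\big(\cp(\mathcal S_n)\le u\varrho_nn\big)=-\inf\big\{\cE(g):g\in\mathcal F,\ \scat(\gamma_dg^2)<u\big\}.
\]
The infimum is positive, finite and continuous in $u$.
\end{theorem}

Our last result is the moderate deviation theorem for $d=4$, in the range conjectured by Adhikari and Okada \cite{AO}. They proved it for $b_n=O(\log\log n)$, and \cite[Theorem 4]{AP} extended it to $b_n\ll\log n/\log\log n$.

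\begin{theorem}\label{thm:four}
Let $d=4$ and $1\ll b_n\ll\log n$. For every $\lambda>0$,
\[
\lim_{n\to\infty}\frac1{b_n}\log\PP\Big(\cp(\mathcal S_n)-\E\cp(\mathcal S_n)\le-\frac{\lambda nb_n}{(\log n)^2}\Big)=-c_4\lambda=-\frac{2\lambda}{\pi^4\tilde\kappa_4^4}.
\]
\end{theorem}

\subsection{Related Work}

Asselah and Schapira \cite{AS} found the order of the logarithm of the lower tail for $d=5$ and $n^{5/7}\log n\le x_n\le\varepsilon n$. They also gave estimates for $d\ge6$, and proved that upward deviations of order $n$ have a rate function when $d\ge5$. Together with that last result, Theorems~\ref{thm:lower}--\ref{thm:large} cover both tails in $\mathbb Z^5$ from the standard deviation to the scale of the mean. We do not determine the constants for downward deviations of size $o(n)$ when $d\ge6$, and we do not treat the upper tail when $d=4$.

Theorem~\ref{thm:large} is the counterpart for the capacity of the ``Swiss cheese'' theorem of van den Berg, Bolthausen and den Hollander \cite{BBH} on the volume of the Wiener sausage. Moderate deviations of the volume of the range are treated in Chen's book \cite{Chen}. The rate function in Corollary~\ref{cor:transition} has the form known for sums of independent stretched exponential variables; see \cite{BKLP} and the work of Nagaev cited there.

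Several tools below are borrowed. The dyadic decomposition is due to Le Gall \cite{LG}. The case $r=\infty$ of Lemma~\ref{lem:Z} is known \cite{AP,DO}, and its Fourier proof is in the spirit of \cite{BCR}. Lemma~\ref{lem:sum} is a variant of the inequalities of \cite{HMO}. Forms of the first two bounds in Lemma~\ref{lem:apriori} appear in \cite{AS} and \cite{AP}, respectively. Replacing many small obstacles by a potential is classical in homogenization \cite{Kac,CM}. We also use Maurey's sampling argument \cite{Pis}, the Donsker--Varadhan change of measure \cite{DV}, Feynman--Kac bounds on time windows as in \cite{Chen}, and, in Section~\ref{subsec:high}, a conditioning on the past similar to the corrector of \cite{AS}.

\subsection{Notation}

We write $f\ll g$ for $f/g\to0$, $\gamma=\gamma_d$, $\varrho=\varrho_n$ and $|y|_+=\max(|y|,1)$. Constants $C,c$ depend only on $d$ unless a subscript says otherwise. For a random variable $Y$, put $\bar Y=Y-\E Y$ and $\|Y\|_p=(\E|Y|^p)^{1/p}$. A sequence $Y_n$ is \emph{negligible at speed $b$} if $b^{-1}\log\PP(|Y_n|>\eta)\to-\infty$ for all $\eta>0$. Markov's inequality gives
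\begin{equation}\label{eq:markov}
\PP(|Y|>e\|Y\|_p)\le e^{-p},
\end{equation}
so $Y_n$ is negligible if $\|Y_n\|_{Mb}\to0$ for every fixed $M$.

For an integer interval $I$, let $S(I)=\{S_t:t\in I\}$ and $X(I)=\cp(S(I))$. We work with $X_n=X([0,n))$, which differs from $\cp(\mathcal S_n)$ by at most $1$. Let $P$ be the transition operator of the walk, $G_D$ its Green's function, and $\cE_D(f,g)=\langle f,(1-P)g\rangle$ its Dirichlet form, with $\cE_D(f)=\cE_D(f,f)$. Put $K^r(y)=G_D(y)\mathbf 1\{|y|\le r\}$. Kernels act by convolution. We denote by $B$ the Brownian motion with generator $\frac1{2d}\Delta$, and by $q_t$ the density of $B_t$.

The following facts are standard \cite{LL}. First,
\begin{equation}\label{eq:green}
\begin{gathered}
G_D(y)\asymp|y|_+^{2-d},\qquad G_D(y)\sim G(y)\ \text{ as }|y|\to\infty,\\
\PP(S_t=y)\le Ct^{-d/2},\qquad\E\, G_D(y+S_t)\le Ct^{1-d/2}.
\end{gathered}
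\end{equation}
Second, capacity is monotone, $\cp(A)\le|A|$, and $e_{A\cup A'}\le e_A+e_{A'}$. Also $G_De_A\le1$, with equality on $A$, and $\cE_D(G_De_A)=\cp(A)$. Third, if $\nu$ is a measure on $A$ and $\phi$ is finitely supported with $\phi=1$ on $A$, then
\begin{equation}\label{eq:principles}
2\nu(A)-\langle\nu,G_D\nu\rangle\le\cp(A)\le\cE_D(\phi).
\end{equation}

\section{Proof Outline}

\subsection{Splitting the Walk}

Let $A_1,\dots,A_N$ be finite sets and $w\in[0,1]^N$. Taking $\nu=\sum_jw_je_{A_j}$ in \eqref{eq:principles} gives
\begin{equation}\label{eq:weights}
0\le\sum_j\cp(A_j)-\cp\Big(\bigcup_jA_j\Big)\le\sum_j(1-w_j)^2\cp(A_j)+\sum_{i\ne j}w_iw_j\langle e_{A_i},G_De_{A_j}\rangle.
\end{equation}
Halve $[0,n)$ repeatedly, as evenly as possible. For $2^l\le n$, let $I_{l,1},\dots,I_{l,2^l}$ be the intervals of level $l$. Then
\begin{equation}\label{eq:dyadic}
X_n=\sum_{u=1}^{2^L}X(I_{L,u})-\sum_{l=1}^L\Lambda_l,\qquad\Lambda_l=\sum_{u=1}^{2^{l-1}}\chi_{l,u},
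\end{equation}
where $\chi_{l,u}=X(I_{l,2u-1})+X(I_{l,2u})-X(I_{l-1,u})$. We also define
\[
\Xi_l(r)=\sum_{u=1}^{2^{l-1}}\ \sum_{s\in I_{l,2u-1}}\ \sum_{t\in I_{l,2u}}K^r(S_s-S_t),\qquad Z_k(r)=\sum_{s,t=0}^kK^r(S_s-\tilde S_t),
\]
where $\tilde S$ is an independent copy of $S$. The $2^{l-1}$ terms of $\Xi_l(r)$ are independent. By time reversal, each is stochastically dominated by $Z_k(r)$ with $k=\lceil2^{-l}n\rceil$. The terms $\chi_{l,u}$ of $\Lambda_l$ are also independent. By \eqref{eq:weights} with $w\equiv1$, each lies between $0$ and twice the corresponding term of $\Xi_l(\infty)$.

\subsection{The regimes}

This subsection is heuristic. Cut the walk into $N$ blocks. The capacity can be small because the blocks have small capacities, which is a Gaussian effect, or because the blocks screen each other. Confining the walk to scale $R$ costs about $b=n/R^2$. It lowers the capacity by a fraction of order $\epsilon=\varrho nR^{2-d}$, as long as $\epsilon\le1$. When $N\gg b$, the two effects are asymptotically independent, which explains the minimum in Theorem~\ref{thm:lower}.

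In \cite{AP} the screening is expanded to first order and the remainder is controlled through its moments, at the price of logarithmic factors. We bound the screening from the two sides of \eqref{eq:principles} instead. No remainder has to be estimated, and the same argument works for $\epsilon\to0$ and for $\epsilon=1$.

An upward deviation of size $x$ in $\mathbb Z^5$ is produced only by time scales below $(n/x)^2$. By \eqref{eq:var}, these scales contribute a variance of $2\sigma^2n\log(n/x)$, which explains Theorem~\ref{thm:upper}.

\subsection{Outline}

Section~\ref{sec:moments} contains the moment bounds. Section~\ref{sec:cross} proves a lower tail theorem under three hypotheses. Section~\ref{sec:five} proves Theorems~\ref{thm:lower} and \ref{thm:upper}, and Section~\ref{sec:other} proves Theorems~\ref{thm:large} and \ref{thm:four}.

\section{Moment inequalities}\label{sec:moments}

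\begin{lemma}\label{lem:Z}
Let $d\in\{4,5\}$, $k,p\ge1$, $r\in[1,\infty]$ and $\ell=\sqrt{k/p}$. Then
\[
\|Z_k(r)\|_p\le Cp^2\ell^{5-d}\min(\ell,r).
\]
\end{lemma}

\begin{proof}
We may assume that $p$ is an integer. We may also assume $p\le k$, since otherwise $Z_k(r)\le Ck^2$ suffices. For $0\le\nu\le1$, let $G_\nu=\sum_te^{-\nu t}\PP(S_t=\cdot\,)$. Its Fourier transform satisfies $0<\hat G_\nu(u)\le C(\nu+|u|^2)^{-1}$ on $[-\pi,\pi]^d$. Take $\nu=p/k$ and $\nu'=r^{-2}$. By \eqref{eq:green}, the times $t>C|y|_+^2$ contribute at most half of $G_D(y)$. Hence $K^r\le CG_{\nu'}$.

Let $l(y)$ be the number of visits to $y$ up to time $k$. Ordering the times of the visits gives
\[
\E\prod_{i=1}^pl(y_i)\le e^p\sum_\pi f(y_{\pi(1)},\dots,y_{\pi(p)}),\qquad f(y_1,\dots,y_p)=\prod_{i=1}^pG_\nu(y_i-y_{i-1}),
\]
where $y_0=0$ and $\pi$ ranges over permutations. The formula $\|f\|_*^2=\sum_{\mathbf y,\mathbf z}f(\mathbf y)f(\mathbf z)\prod_iG_{\nu'}(y_i-z_i)$ defines a Hilbert norm that is invariant under permuting coordinates. By the triangle inequality, $\E Z_k(r)^p\le C^p(p!)^2\|f\|_*^2$. By Parseval's identity, integrating $u_1,u_2,\dots$ in turn,
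\[
\|f\|_*^2=\int\prod_{i=1}^p\hat G_{\nu'}(u_i)\hat G_\nu(u_i+\dots+u_p)^2\frac{du_i}{(2\pi)^d}\le\Big(\sup_v\int\hat G_{\nu'}(u)\hat G_\nu(u+v)^2\,du\Big)^p.
\]
Split the last integral according to which of $u$ and $u+v$ is closer to $0$ on the torus. It is then at most
\[
C\int_0^\infty\frac{t^{d-1}\,dt}{(\nu'+t^2)(\nu+t^2)^2}.
\]
Dropping $\nu'$ bounds this by $C\ell^{6-d}$. Using $t^{d-1}(\nu+t^2)^{-2}\le\nu^{(d-5)/2}$ bounds it by $C\ell^{5-d}r$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $Y_1,\dots,Y_k$ be independent and centered. Suppose that $\|Y_j\|_2\le w\le s$ and $\|Y_j\|_p\le sp^{3/2}$ for all $p\ge1$. Then, for all $p\ge1$,
\[
\Big\|\sum_jY_j\Big\|_p\le C\big(w\sqrt{kp}+p^{3/2}s^3/w^2\big).
\]
\end{lemma}

\begin{proof}
It is enough to treat even $p$. Put $u=s^3/w^2\ge s$. For $i\ge3$ we have $s^i\le w^2u^{i-2}$. Hence $|\E Y_j^i|/i!\le C^iw^2(u\sqrt p)^{i-2}$ for $2\le i\le p$. Expand the $p$-th power of the sum and group the terms by the number $q$ of distinct indices. Each index must appear at least twice, and there are at most $2^p$ ways to choose the multiplicities. Since $1/q!\le e^pp^{-q}$,
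\[
\E\Big(\sum_jY_j\Big)^p\le C^pp!\sum_{q=1}^{p/2}\frac{k^q}{q!}w^{2q}(u^2p)^{p/2-q}\le(Cp)^p\max\big(kw^2/p,\ u^2p\big)^{p/2}.\qedhere
\]
\end{proof}

For $d=5$, Lemma~\ref{lem:Z} reads $\|Z_k(r)\|_p\le C\min(p^{3/2}\sqrt k,\ p^2r)$. Combined with Lemma~\ref{lem:sum}, it gives, for $Y_l=\Lambda_l$ or $Y_l=\Xi_l(\infty)$,
\begin{equation}\label{eq:levels}
\E Y_l\le C\sqrt{2^ln},\qquad\|\bar Y_l\|_p\le C\big(\sqrt{pn}+p^{3/2}\sqrt{2^{-l}n}\big),\qquad\|\Xi_l(r)\|_p\le C2^lp^2r.
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $d=5$, $n\ge2$ and $p\ge1$. Then
\[
0\le\E X_n-\gamma n\le C\sqrt n,\qquad\|\bar X_n\|_p\le Cp^{3/2}\sqrt{n\log n},\qquad\|(\bar X_n)_+\|_p\le Cp\sqrt{n\log n}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:levels}, $0\le2\E X_n-\E X_{2n}\le C\sqrt n$. Telescoping along $2^in$ and using \eqref{eq:lln} gives the first claim.

For the second, apply \eqref{eq:dyadic} with $L=\lfloor\log_2n\rfloor$. The pieces have one or two points, so their capacities are deterministic. Thus \eqref{eq:levels} gives the crude bound $\|\bar X_n\|_p\le Cp^{3/2}\sqrt n\log n$, which suffices for bounded $n$. For large $n$, apply \eqref{eq:dyadic} again with $2^L\asymp\log^4n$. By \eqref{eq:var} and the crude bound, the variables $\bar X(I_{L,u})$ satisfy Lemma~\ref{lem:sum} with $w=C\sqrt{2^{-L}n\log n}$ and $s=w\sqrt{\log n}$. Here $s^3/w^2\le C\sqrt n$, so
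\[
\|\bar X_n\|_p\le C\sqrt{pn\log n}+CLp^{3/2}\sqrt n\le Cp^{3/2}\sqrt{n\log n}.
\]

The third claim is trivial if $p^2>n/4$, because $X_n\le n$. Otherwise take $p^2\le2^L<2p^2$. Since $\Lambda_l\ge0$,
\[
\bar X_n\le\sum_u\bar X(I_{L,u})+\sum_{l\le L}\E\Lambda_l\le\sum_u\bar X(I_{L,u})+Cp\sqrt n.
\]
By the second claim and Lemma~\ref{lem:sum}, the last sum has $L^p$ norm at most $C\sqrt{pn\log n}$.
\end{proof}

\section{Deviations of the cross term}\label{sec:cross}

\subsection{Setting}

Consider a sequence of parameters $(N,m,R)$, with $N,m$ integers, and set
\[
n=Nm,\qquad b=n/R^2,\qquad\epsilon_n=\varrho nR^{2-d},\qquad x=\epsilon_n\varrho n.
\]
Assume that $m$, $R$, $b$ and $N/b$ tend to infinity and that $\epsilon_n\to\epsilon\in\{0,1\}$. In this section, negligible means negligible at speed $b$.

The $j$-th block is $I_j=[(j-1)m,jm)$. Its increments are $S_{t+1}-S_t$ for $t\in I_j$. Write
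\[
A_j=S(I_j),\quad e_j=e_{A_j},\quad\cC_j=\cp(A_j),\quad y_j=\frac{S_{(j-1)m}}R,\quad\mu_n=\frac1N\sum_{j=1}^N\delta_{y_j}.
\]
The \emph{cross term} is $U=\sum_j\cC_j-X_n\ge0$. With $W=-\sum_j\bar\cC_j$, we have
\begin{equation}\label{eq:split}
\E X_n-X_n=W+U-\E U.
\end{equation}
We make three hypotheses.

\begin{itemize}
\item[(H1)] $\E|\cC_1/(\varrho m)-\gamma|\to0$. Moreover, for some constant $C_0$, the event $\Omega=\{\max_j\cC_j\le C_0\varrho m\}$ satisfies $b^{-1}\log\PP(\Omega^c)\to-\infty$.

\item[(H2)] For all $\eta,M>0$ there is $\alpha\in(0,\eta)$ with the following property. For large $n$, with probability at least $1-e^{-Mb}$, some $\mathcal G\subseteq\{1,\dots,N\}$ satisfies
\[
\varrho m|\mathcal G^c|+\sum_{i,j\in\mathcal G,\ i\ne j}\langle e_i,K^{\alpha R}e_j\rangle\le\eta x.
\]

\item[(H3)] $\E U=o(x)$, and $W/x-\hat W$ is negligible, where $\hat W=b^{-1}\sum_j\zeta_j$. Here the $\zeta_j$ are i.i.d.\ and centered, and $\zeta_j$ is an even function of the increments of block $j$. They satisfy $\|\zeta_1\|_\infty\to0$ and $(N/b)\E\zeta_1^2\to v\in[0,\infty)$.
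\end{itemize}

Let $D_j=\min(1,\operatorname{diam}(A_j)/R)$. Since $m/R^2=b/N\to0$, we have $\E D_1\to0$. Because $N\gg b$, Hoeffding's inequality and (H1) show that
\[
\omega:=\frac1N\sum_j\Big(\Big|\frac{\cC_j}{\varrho m}-\gamma\Big|+D_j\Big)\quad\text{is negligible.}
\]

Let $\mathcal H$ be the set of nonnegative Lipschitz functions on $\mathbb R^d$ that vanish at infinity and have $\cE(h)<\infty$. Put $F_0(t)=2t$ and $F_1(t)=1-(1-t)_+^2$, and define
\begin{gather*}
\Psi(h,\mu)=\gamma\int F_\epsilon(h)\,d\mu-\cE(h),\\
J_\epsilon(\lambda)=\inf\{\cE(g):g\in\mathcal F,\ \Psi(h,g^2)>\lambda\text{ for some }h\in\mathcal H\},\\
\mathcal J(\lambda)=\inf_{z\ge0}\Big\{\frac{z^2}{2v}+J_\epsilon(\lambda-z)\Big\}.
\end{gather*}
When $v=0$, only $z=0$ is allowed and $z^2/(2v)$ means $0$. Note that $J_\epsilon(\lambda)=0$ for $\lambda\le0$. In the definition of $J_\epsilon$, we may restrict to $h\in C_c^\infty$ with $h\ge0$ and $\epsilon\max h<1$. To see this, replace $h$ by $\min(h,1)$ if $\epsilon=1$, then by $(h-t)_+$ for small $t$, and mollify.

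\begin{prop}\label{prop:main}
Assume \textup{(H1)--(H3)}. If $\mathcal J$ is finite and continuous at $\lambda>0$, then
\[
\lim\frac1b\log\PP(\E X_n-X_n\ge\lambda x)=-\mathcal J(\lambda).
\]
\end{prop}

In the applications, we choose $N$ and $m$ with $0\le n-Nm=o(x)$ and replace $n$ by $Nm$, keeping $R$. This changes the capacity by $o(x)$, and changes $b$ and $x$ by factors $1+o(1)$. It has no effect on the limits, which are continuous in $\lambda$.

\begin{lemma}\label{lem:rate}
For $d\in\{4,5\}$ and $\lambda>0$, we have $J_0(\lambda)=c_d\lambda^{2/(d-2)}$. For $d\ge4$ and $0<\lambda<\gamma$,
\[
J_1(\lambda)=\inf\{\cE(g):g\in\mathcal F,\ \scat(\gamma g^2)<\gamma-\lambda\},
\]
and $J_1$ is positive, finite and continuous on $(0,\gamma)$.
\end{lemma}

\begin{proof}
Let $g_t=t^{d/2}g(t\,\cdot)$ and $h_t=h(t\,\cdot)$, so that $\cE(g_t)=t^2\cE(g)$.

If $\epsilon=0$, completing the square gives $\sup_h\Psi(h,g^2)=\gamma^2\langle g^2,Gg^2\rangle$. This quantity is multiplied by $t^{d-2}$ when $g$ is replaced by $g_t$. The formula for $J_0$ now follows from the sharpness of \eqref{eq:GN}.

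If $\epsilon=1$, then $\sup_h\Psi(h,g^2)=\gamma-\scat(\gamma g^2)$, which is the formula for $J_1$. Also
\begin{equation}\label{eq:dilate}
\Psi(h_t,g_t^2)=\Psi(h,g^2)+(1-t^{2-d})\cE(h).
\end{equation}
Taking $h=1$ on the support of a compactly supported $g$ and letting $t\to\infty$ shows that $J_1(\lambda)<\infty$.

Suppose that $\Psi(h,g^2)>\lambda$. Then $\cE(h)\le\gamma$. Put $s=\lambda/(4\gamma)$ and use $F_1(h)\le2s+\mathbf 1\{h>s\}$. The H\"older and Sobolev inequalities give
\[
\frac\lambda{2\gamma}\le\int_{h>s}g^2\le C\cE(g)\,|\{h>s\}|^{2/d}\le C\cE(g)\big(\cE(h)/s^2\big)^{2/(d-2)}.
\]
Hence $J_1(\lambda)>0$. The same bound shows that $\cE(h)\ge c_\lambda>0$ whenever $\Psi(h,g^2)>\lambda/2$ and $\cE(g)\le J_1(\lambda)+1$. For $\lambda'<\lambda$ close to $\lambda$, define $t>1$ by $(1-t^{2-d})c_\lambda=\lambda-\lambda'$. Then \eqref{eq:dilate} gives $J_1(\lambda)\le t^2J_1(\lambda')$, which proves left continuity. Right continuity follows from the strict inequality in the definition of $J_1$.
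\end{proof}

\subsection{Lower bound on the cross term}

\begin{lemma}\label{lem:Ulow}
Let $h\in C_c^\infty$ satisfy $h\ge0$ and $\epsilon\max h<1$. On $\Omega$,
\[
U/x\ge\Psi(h,\mu_n)-C_h\omega-o(1),
\]
where the $o(1)$ is deterministic.
\end{lemma}

\begin{proof}
We construct a test function for the right side of \eqref{eq:principles}. Let $r=1+RN^{-1/d}=o(R)$ and
\[
\tau=C_0\varrho m\max_{|y|>r}G_D(y)\le C\epsilon_nN^{-2/d}=o(\epsilon_n).
\]
Define $u_j=(G_De_j-\tau)_+/(1-\tau)$. Then $0\le u_j\le1$, $u_j=1$ on $A_j$, and $\cE_D(u_j)\le(1-\tau)^{-2}\cC_j$. On $\Omega$ we have $G_De_j\le K^re_j+\tau$, so $u_j\le2K^re_j$. Therefore $u_j$ vanishes at distance more than $r$ from $A_j$, and $\sum_yu_j(y)\le C\varrho mr^2$.

Put $u=\max_ju_j$, $f=\epsilon_nh(\cdot/R)$ and $\psi=1-f$. For large $n$ we have $0\le\psi\le1$. The function $\phi=1-\psi(1-u)$ is finitely supported and equals $1$ on $\bigcup_jA_j$. On each edge, apply the identity
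\[
(as-a's')^2=aa'(s-s')^2+(a-a')(as^2-a's'^2),
\]
where $a,a'$ are the values of $\psi$ and $s,s'$ those of $1-u$. This gives
\[
X_n\le\cE_D(\phi)=\cE_\psi(u)+\cE_D(f)+\big\langle(1-P)f,\ \psi(2u-u^2)\big\rangle,
\]
where $\cE_\psi$ is the Dirichlet form in which the edge $\{y,z\}$ has the additional weight $\psi(y)\psi(z)$.

The second term equals $\epsilon_n^2R^{d-2}(\cE(h)+o(1))=x(\cE(h)+o(1))$. The third is at most $C_h\epsilon_nR^{-2}\varrho nr^2=o(x)$. For the first, an increment of a maximum is bounded by the largest increment, so $\cE_\psi(u)\le\sum_j\cE_\psi(u_j)$. Within distance $r+1$ of $A_j$,
\[
\psi^2\le1-\epsilon_nF_\epsilon(h(y_j))+C_h\epsilon_n(D_j+o(1)).
\]
Since $\tau\sum_j\cC_j=o(x)$, we obtain
\[
\cE_\psi(u)\le\sum_j\cC_j-x\gamma\int F_\epsilon(h)\,d\mu_n+x(C_h\omega+o(1)).
\]
Adding the three terms proves the lemma.
\end{proof}

\subsection{Upper bound on the cross term}

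\begin{lemma}\label{lem:Uup}
Fix $\eta,M>0$. There are deterministic finite sets $\mathcal N_n\subset\mathcal H$ with $\log|\mathcal N_n|=o(b)$, whose elements are bounded and Lipschitz uniformly in $n$, such that for large $n$
\[
\PP\Big(U/x>\max_{h\in\mathcal N_n}\Psi(h,\mu_n)+\eta\Big)\le e^{-Mb}.
\]
\end{lemma}

\begin{proof}
As $\eta$ and $M$ are arbitrary, it is enough to prove this with $C\eta$ and $2e^{-Mb}$. Take $\alpha$ from (H2). Let $H=\int_s^\infty q_t\,dt$, with $s>0$ so small that $G-H\le\alpha/2$ outside the ball of radius $\alpha$. The kernel $H$ is positive, bounded, Lipschitz and positive definite. By \eqref{eq:green}, for large $n$,
\begin{equation}\label{eq:kernel}
G_D(y)\le K^{\alpha R}(y)+R^{2-d}\big(H(y/R)+\alpha\big)\qquad\text{for all }y.
\end{equation}
For a finite signed measure $\nu$, put $\|\nu\|_H^2=\langle\nu,H\nu\rangle$. Since $\hat H(u)=2d|u|^{-2}e^{-s|u|^2/(2d)}$, Parseval's identity and Cauchy--Schwarz give
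\begin{equation}\label{eq:H}
\cE(H\nu)\le\|\nu\|_H^2,\qquad\|H\nu\|_\infty\le H(0)^{1/2}\|\nu\|_H.
\end{equation}

We work on the intersection of $\Omega$, the event in (H2), $\{\max_j|y_j|\le b^2\}$ and $\{\omega\le\eta'\}$. Here $\eta'$ is a small constant depending on $\eta$ and $H$. The third event fails with probability at most $2de^{-b^3/(2d)}$. So the intersection has probability at least $1-2e^{-Mb}$ for large $n$.

\emph{Step 1: choosing the weights.} For $w\in[0,1]^N$, let
\[
\nu_w=\frac\gamma N\sum_jw_j\delta_{y_j},\qquad Q(w)=\frac\gamma N\sum_j(1-w_j)^2+\|\nu_w\|_H^2.
\]
If $\epsilon=0$, take $w\equiv1$. If $\epsilon=1$, let $w$ minimize $Q$. Apply \eqref{eq:weights} with the weights $w_j\mathbf 1_{\mathcal G}(j)$, and then use \eqref{eq:kernel}. The blocks outside $\mathcal G$, the kernel $K^{\alpha R}$ and the constant $\alpha$ together contribute at most $C\eta x$. For $y\in A_i$ and $z\in A_j$,
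\[
H\big((y-z)/R\big)\le H(y_i-y_j)+C_H(D_i+D_j).
\]
Recall that $R^{2-d}(\varrho n)^2=x$, and that $\varrho n\sim x$ if $\epsilon=1$. Replacing each $\cC_j$ by $\gamma\varrho m$, we get
\[
U/x\le Q(w)+C\eta+C_H\omega+o(1)\le Q(w)+C\eta.
\]

Let $h=H\nu_w\ge0$, so that $\|\nu_w\|_H^2=\frac\gamma N\sum_jw_jh(y_j)$. If $\epsilon=1$, then $\partial_jQ=\frac{2\gamma}N(w_j-1+h(y_j))$, and optimality forces $w_j=(1-h(y_j))_+$. For both values of $\epsilon$, it follows that $(1-w_j)^2+2w_jh(y_j)=F_\epsilon(h(y_j))$. Hence
\begin{equation}\label{eq:dual}
Q(w)=\gamma\int F_\epsilon(H\nu_w)\,d\mu_n-\|\nu_w\|_H^2.
\end{equation}

\emph{Step 2: sampling.} Take $k$ independent random measures, each equal to $\gamma\delta_{y_j}$ with probability $w_j/N$ and to $0$ with the remaining probability. Their average has mean $\nu_w$, and its expected squared $\|\cdot\|_H$-distance from $\nu_w$ is at most $\gamma^2H(0)/k$. Fix a realization within this bound, and move each atom to a nearest point of $k^{-1}\mathbb Z^d$. Since $\|\delta_y-\delta_z\|_H^2\le C_H|y-z|$, we obtain a measure
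\[
\nu'=\frac\gamma k\sum_{i=1}^{k'}\delta_{z_i},\qquad0\le k'\le k,\quad z_i\in k^{-1}\mathbb Z^d,\quad|z_i|\le2b^2,
\]
with $\|\nu'-\nu_w\|_H\le C_Hk^{-1/2}$. Both measures have mass at most $\gamma$, and $F_\epsilon$ is $2$-Lipschitz on $[0,\infty)$. So \eqref{eq:H} and \eqref{eq:dual} give
\[
Q(w)\le\Psi(H\nu',\mu_n)+C_Hk^{-1/2}.
\]
Fix $k$ so that the last term is at most $\eta$. Let $\mathcal N_n$ consist of the functions $H\nu'$ for all $\nu'$ of the above form. They are uniformly bounded and Lipschitz, and there are at most $(Ckb^2)^{dk}=e^{o(b)}$ of them.
\end{proof}

\subsection{Joint deviations of the blocks and their positions}

For a bounded function $V$, let $\Theta(V)=\sup_{g\in\mathcal F}\{\int Vg^2-\cE(g)\}$ be the top of the spectrum of $\frac1{2d}\Delta+V$.

\begin{lemma}\label{lem:FK}
\textup{(a)} Let $\mathcal V$ be a uniformly bounded and uniformly Lipschitz family, and let $\theta_0<\infty$. Uniformly in $V\in\mathcal V$ and $|\theta|\le\theta_0$,
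\[
\frac1b\log\E\exp\Big\{b\Big(\theta\hat W+\int V\,d\mu_n\Big)\Big\}\le\frac{v\theta^2}2+\Theta(V)+o(1).
\]
\textup{(b)} If $V$ is bounded and Lipschitz, $g\in\mathcal F$, $z\ge0$ and $\eta>0$, then
\[
\liminf\frac1b\log\PP\Big(\hat W>z-\eta,\ \int V\,d\mu_n>\int Vg^2-\eta\Big)\ge-\frac{z^2}{2v}-\cE(g).
\]
\end{lemma}

\begin{proof}
Fix $T\ge1$ and group the blocks into windows of $k=\lfloor TN/b\rfloor$ blocks. There are $(1+o(1))b/T$ complete windows.

The pairs $(y_{j+1}-y_j,\zeta_j)$ are i.i.d.\ and centered. Their two components are uncorrelated, because $\zeta_j$ is even. The first component has covariance $\frac b{dN}\mathrm{Id}$ and fourth moment $O(b^2/N^2)$, and the second is uniformly small. The functional central limit theorem for triangular arrays therefore gives
\begin{equation}\label{eq:fclt}
\Big((y_{\lfloor tN/b\rfloor+1})_{t\le T},\ \sum_{j\le k}\zeta_j\Big)\Longrightarrow\big((B_t)_{t\le T},\ \Upsilon\big),
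\end{equation}
where $\Upsilon$ is a centered Gaussian variable of variance $vT$, independent of $B$.

(a) For each $\theta$, the quantity $\E\exp(\theta\sum_{j\le k}\zeta_j)$ is bounded in $n$. Realize \eqref{eq:fclt} as an almost sure limit. Then, uniformly in $V$, $\theta$ and $y\in\mathbb R^d$,
\[
\E\exp\Big\{\theta\sum_{j\le k}\zeta_j+\frac bN\sum_{j\le k}V(y+y_j)\Big\}=(1+o(1))\,e^{Tv\theta^2/2}\,\E\exp\int_0^TV(y+B_t)\,dt.
\]
Let $A=1+\sup_{\mathcal V}\|V\|_\infty$, so that $|\Theta(V)|\le A$. The event $\{|B_T|>2AT\}$ contributes at most $2de^{AT-2A^2T}\le2de^{T\Theta(V)}$ to the last expectation. On its complement, apply the Markov property at time $1$ and the $L^2$ bound on the Feynman--Kac semigroup. This part contributes at most
\[
e^A\|q_1\|_2\,e^{(T-1)\Theta(V)}\,(CAT)^{d/2}.
\]
So the expectation is at most $C_AT^de^{T\Theta(V)}$. Now apply the Markov property at the start of each window. The last, incomplete window contributes a factor bounded in $n$. We obtain (a) with the additional error $T^{-1}\log(C_AT^d)$, and we let $T\to\infty$.

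(b) We first show that
\begin{equation}\label{eq:DV}
\liminf_{T\to\infty}\frac1T\log\inf_{|y|\le1}\PP^y\Big(\frac1T\int_0^TV(B_t)\,dt>\int Vg^2-\frac\eta2,\ |B_T|<1\Big)\ge-\cE(g).
\end{equation}
Replace $g$ by $|g|$ and approximate in $H^1$. We may then assume that $g$ is smooth, positive, and proportional to $e^{-|y|}$ outside a compact set. The diffusion with drift $d^{-1}\nabla\log g$ is ergodic, with invariant density $g^2$. By Girsanov's theorem, the law of $B$ has density
\[
\frac{g(B_0)}{g(B_T)}\exp\int_0^T\frac{\Delta g}{2d\,g}(B_t)\,dt
\]
with respect to the law of that diffusion with the same initial distribution.

Choose $A$ with $\int_{|y|>A}g^2\le1/4$, and note that $\int g\Delta g/(2d)=-\cE(g)$. The ergodic theorem for the stationary diffusion gives
\[
\int_{|y|\le A}g^2(y)\,\PP^y\Big(\frac1T\int_0^TV(B_t)\,dt>\int Vg^2-\frac\eta4,\ |B_T|\le A\Big)dy\ge e^{-T(\cE(g)+o(1))}.
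\]
Adding one unit of time at each end costs a constant factor and yields \eqref{eq:DV}.

Now require of each complete window that its rescaled endpoint lie in the open unit ball, that the average of the $V(y_j)$ exceed $\int Vg^2-\eta/2$, and that the sum of the $\zeta_j$ exceed $(z-\eta/2)T$. Apply \eqref{eq:fclt} and the portmanteau theorem along convergent sequences of starting points. For large $n$, uniformly over starting points in the unit ball, the requirement holds with probability at least half the product of $\PP(\Upsilon>(z-\eta/2)T)$ and the infimum in \eqref{eq:DV}.

The incomplete window changes $\int V\,d\mu_n$ by $o(1)$. By Chebyshev's inequality, it changes $\hat W$ by $o(1)$ with probability at least $1/2$. Multiplying over the windows and letting $T\to\infty$ proves (b).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

For the lower bound, take $z\ge0$, $g\in\mathcal F$, and $h$ as in Lemma~\ref{lem:Ulow}, such that $z+\Psi(h,g^2)>\lambda$. Apply Lemma~\ref{lem:FK}(b) with $V=\gamma F_\epsilon(h)$ and a small $\eta$. By \eqref{eq:split}, (H3) and Lemma~\ref{lem:Ulow}, the event in that lemma implies $\E X_n-X_n\ge\lambda x$, outside an event whose probability is eventually below $e^{-Mb}$ for every $M$. Optimizing over $z$, $g$ and $h$ gives the lower bound $-\mathcal J(\lambda)$.

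For the upper bound, fix $\eta,M>0$ and put $\lambda'=\lambda-2\eta$. By \eqref{eq:split}, (H3) and Lemma~\ref{lem:Uup}, for large $n$,
\begin{equation}\label{eq:union}
\PP(\E X_n-X_n\ge\lambda x)\le2e^{-Mb}+\sum_{h\in\mathcal N_n}\PP\big(\hat W+\Psi(h,\mu_n)\ge\lambda'\big).
\end{equation}
Let $\theta_0=\mathcal J(\lambda'-\eta)/\eta$. By Chernoff's bound and Lemma~\ref{lem:FK}(a), uniformly in $h\in\mathcal N_n$ and $\theta\in[0,\theta_0]$, the term indexed by $h$ is at most $\exp\{-b(k_h(\theta)-o(1))\}$, where
\[
k_h(\theta)=\theta\big(\lambda'+\cE(h)\big)-\frac{v\theta^2}2-\Theta\big(\theta\gamma F_\epsilon(h)\big)=\inf_{(s,t)\in\mathcal K_h}\{t+\theta(\lambda'-s)\}.
\]
Here $\mathcal K_h$ is the set of $(s,t)\in\mathbb R^2$ for which some $z\ge0$ and $g\in\mathcal F$ satisfy
\[
s\le z+\Psi(h,g^2),\qquad t\ge\frac{z^2}{2v}+\cE(g).
\]
This set is convex, because $\Psi(h,\cdot)$ is affine and $\rho\mapsto\cE(\sqrt\rho)$ is convex. The minimax theorem \cite{Sion} applies to a continuous bi-affine function on a product of two convex sets, one of them compact. It gives
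\[
\max_{0\le\theta\le\theta_0}k_h(\theta)=\inf_{(s,t)\in\mathcal K_h}\{t+\theta_0(\lambda'-s)_+\}\ge\mathcal J(\lambda'-\eta).
\]
Indeed, if $s>\lambda'-\eta$, then $t\ge\mathcal J(\lambda'-\eta)$ by the definition of $\mathcal J$. Otherwise $\theta_0(\lambda'-s)\ge\mathcal J(\lambda'-\eta)$ and $t\ge0$.

As $|\mathcal N_n|=e^{o(b)}$, the right side of \eqref{eq:union} is at most $\exp\{-b(\min(M,\mathcal J(\lambda-3\eta))-o(1))\}$. Let $M\to\infty$ and $\eta\to0$. \qed

\section{Moderate deviations in dimension five}\label{sec:five}

Throughout this section, $d=5$ and $x=x_n$.

\subsection{Proof of Theorem~\ref{thm:lower}}

Set
\[
b=(x^2/n)^{1/3},\qquad R=\sqrt{n/b},\qquad a=\frac{x^2}{n\log n}=\frac{b^3}{\log n}.
\]
Then $x=n^2R^{-3}=\sqrt{nb^3}=Rb^2$, $\epsilon_n=x/n\to0$, and $a,b\to\infty$. Take $N=2^L\asymp b^{5/2}$ and $m=\lfloor n/N\rfloor$. Since $N=o(x)$ and $N\ll n^{5/6}$, we may assume $n=Nm$, and we are in the setting of Section~\ref{sec:cross}. The blocks are the intervals of level $L$, so $U=\sum_{l\le L}\Lambda_l$.

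Hypothesis (H1) holds with $C_0=1$, by \eqref{eq:lln}. By \eqref{eq:levels}, $\E U\le C\sqrt{nN}=o(x)$.

For (H2), take $\mathcal G=\{1,\dots,N\}$. The sum to be bounded is at most $2\sum_{l\le L}\Xi_l(\alpha R)$. Fix $L_0$. Use the last bound of \eqref{eq:levels} for $l\le L_0$, and the first two for $l>L_0$. For $p=Mb$, this gives
\begin{align*}
\Big\|\sum_{l\le L}\Xi_l(\alpha R)\Big\|_p&\le C\big(2^{L_0}p^2\alpha R+\sqrt{nN}+L\sqrt{pn}+2^{-L_0/2}p^{3/2}\sqrt n\big)\\
&=Cx\big(2^{L_0}M^2\alpha+2^{-L_0/2}M^{3/2}+o(1)\big).
\end{align*}
Choose $L_0$ large and then $\alpha$ small. Now \eqref{eq:markov} gives (H2).

The right side of Theorem~\ref{thm:lower} equals
\begin{equation}\label{eq:min}
\min_{0\le s\le1}\Big\{\frac{a(1-s)^2}{2\sigma^2}+c_5b\,s^{2/3}\Big\}.
\end{equation}
By passing to subsequences, we may assume that $a/b=b^2/\log n\to\beta\in[0,\infty]$.

\emph{The case $\beta=\infty$.} Lemmas~\ref{lem:sum} and \ref{lem:apriori} give
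\[
\|W\|_{Mb}\le C_M\Big(\sqrt{bn\log n}+b^{3/2}\sqrt{n\log n/N}\Big)=o(x),
\]
since $N\gg b^2\gg\log n$. So (H3) holds with $\zeta_j=0$. By Proposition~\ref{prop:main} and Lemma~\ref{lem:rate}, the cost is asymptotic to $c_5b$, and so is \eqref{eq:min}.

\emph{Truncation when $\beta<\infty$.} In this case $\log m\sim\log n$. Let $\xi_j=-\bar\cC_j/\sqrt{m\log n}$, so that $W/x=(aN)^{-1/2}\sum_j\xi_j$. By \eqref{eq:var} and Lemma~\ref{lem:apriori}, $\E\xi_1^2\to\sigma^2$ and $\|\xi_1\|_p\le Cp^{3/2}$. Let $\hat\xi_j$ be $\xi_j$ clipped to $[-\sqrt b,\sqrt b]$ and then recentered. Put
\[
\hat W=(aN)^{-1/2}\sum_j\hat\xi_j.
\]
The variables $\xi_j-\hat\xi_j$ have $L^p$ norm at most $Cp^{3/2}$, and their $L^2$ norm tends to $0$. For any fixed small $w>0$ and all large $n$, Lemma~\ref{lem:sum} gives
\[
\|W/x-\hat W\|_{Ma}\le C\big(w\sqrt M+M^{3/2}w^{-2}a/\sqrt N\big).
\]
Since $a=O(b)=o(\sqrt N)$, the difference $W/x-\hat W$ is negligible at speed $a$.

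\emph{The case $0<\beta<\infty$.} The speeds $a$ and $b$ are comparable. The variables $\zeta_j=b(aN)^{-1/2}\hat\xi_j$ are even, are $O(b^{-1/4})$, and satisfy $(N/b)\E\zeta_1^2\to\sigma^2/\beta$. So (H3) holds with $v=\sigma^2/\beta$. Proposition~\ref{prop:main} and Lemma~\ref{lem:rate} give the cost
\[
(1+o(1))\,b\min_{0\le s\le1}\Big\{\frac{\beta(1-s)^2}{2\sigma^2}+c_5s^{2/3}\Big\},
\]
which is asymptotic to \eqref{eq:min}.

\emph{The case $\beta=0$.} By \eqref{eq:levels},
\[
\|U\|_{Ma}\le C_M\big(\sqrt{nN}+L\sqrt{an}+a^{3/2}\sqrt n\big)=o(x).
\]
Thus \eqref{eq:split} shows that $(\E X_n-X_n)/x-\hat W$ is negligible at speed $a$. Since $\sqrt{a/N}\,\|\hat\xi_1\|_\infty\to0$, for every $\theta\in\mathbb R$,
\[
\frac1a\log\E e^{a\theta\hat W}=\frac Na\log\E e^{\theta\sqrt{a/N}\,\hat\xi_1}\to\frac{\sigma^2\theta^2}2.
\]
By the G\"artner--Ellis theorem, the cost is asymptotic to $a/(2\sigma^2)$, and so is \eqref{eq:min}. \qed

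\begin{proof}[Proof of Corollary~\ref{cor:transition}]
The limit is a special case of Theorem~\ref{thm:lower}. The point $y=0$ is a minimizer if and only if $2\lambda\le y+2\sigma^2c_5y^{-1/3}$ for all $y\in(0,\lambda]$. Over $y>0$, the right side has minimum $2\lambda_c$, attained at $y=\lambda_c/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

We keep the notation for blocks but change their length. Let
\[
\ell=\log(n/x),\qquad N=\Big\lfloor\frac{x^2}{n\sqrt\ell}\Big\rfloor,\qquad m=\lfloor n/N\rfloor,\qquad a=\frac{x^2}{n\log m}.
\]
Since $N=o(x)$, we may assume $n=Nm$. We have $m\sim(n/x)^2\sqrt\ell$, and therefore
\[
\log m\sim2\ell,\qquad a\to\infty,\qquad a/N\to0,\qquad N\sqrt m=o(x).
\]
We must show that $-\log\PP(\bar X_n\ge x)\sim a/(2\sigma^2)$. Let $\xi_j=\bar\cC_j/\sqrt{m\log m}$, so that $\E\xi_1^2\to\sigma^2$. Lemma~\ref{lem:apriori} gives $\E U\le CN\sqrt m=o(x)$. Hence
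\begin{equation}\label{eq:up}
\frac{\bar X_n}x=\frac1{\sqrt{aN}}\sum_j\xi_j-\frac Ux+o(1).
\end{equation}

\emph{Upper bound.} By the third bound of Lemma~\ref{lem:apriori}, $\E\exp(c(\xi_1)_+)$ is bounded for some $c>0$. We have $e^y\le1+y+y^2/2+y_+^3e^{y_+}/6$ for all real $y$. So for $t=\sigma^{-2}\sqrt{a/N}\to0$,
\[
\E e^{t\xi_1}\le1+(1+o(1))\sigma^2t^2/2.
\]
Since $U\ge0$, Chernoff's bound and \eqref{eq:up} give $\log\PP(\bar X_n\ge x)\le-(1+o(1))a/(2\sigma^2)$.

\emph{Lower bound.} Fix $\eta>0$ and let $t=(1+\eta)\sigma^{-2}\sqrt{a/N}$. Let $\hat\xi_j$ be $\xi_j$ clipped to $[-t^{-1/2},t^{-1/2}]$ and recentered. Define a probability measure by
\[
d\mathbb Q=\prod_j(1+t\hat\xi_j)\,d\PP.
\]
Each factor tends to $1$ uniformly, so it lies in $[1/2,2]$ for large $n$. Under $\mathbb Q$, the increments of the blocks are still i.i.d. The variables $\xi_j$ have bounded $\mathbb Q$-variance and $\mathbb Q$-mean $t\,\E\xi_1\hat\xi_1\sim t\sigma^2$. Therefore $(aN)^{-1/2}\sum_j\xi_j\to1+\eta$ in $\mathbb Q$-probability. The relative entropy is
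\[
\mathrm{Ent}(\mathbb Q\,|\,\PP)\sim\frac{Nt^2\sigma^2}2=\frac{(1+\eta)^2a}{2\sigma^2}.
\]

It remains to control $U$ under $\mathbb Q$. Let $i<j$, $1\le s\le m$ and $0\le s'<m$, and consider the times $im-s\in I_i$ and $(j-1)m+s'\in I_j$. Bound the densities of blocks $i$ and $j$ by $2$. The law of each block between them is an equal mixture of the original law and another probability measure. Condition on the component chosen in each of these blocks, and on the increments of the blocks that chose the second one. Then \eqref{eq:green} gives
\[
\E_{\mathbb Q}\,G_D\big(S_{(j-1)m+s'}-S_{im-s}\big)\le C\sum_{k\ge0}\binom{j-i-1}k2^{-(j-i-1)}(s+s'+km)^{-3/2}.
\]
For each $k$, the binomial weights sum to $2$ over $j>i$. By \eqref{eq:weights} with $w\equiv1$,
\[
\E_{\mathbb Q}U\le CN\sum_{s=1}^m\sum_{u\ge0}(s+u)^{-3/2}\le CN\sqrt m=o(x).
\]
By \eqref{eq:up}, the event $E=\{\bar X_n\ge x\}$ has $\mathbb Q(E)\to1$. The entropy inequality
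\[
\mathbb Q(E)\log\frac1{\PP(E)}\le\mathrm{Ent}(\mathbb Q\,|\,\PP)+\log2
\]
now gives the lower bound on letting $\eta\to0$. \qed

\section{Application to large deviations and to $d=4$}\label{sec:other}

By Proposition~\ref{prop:main}, Lemma~\ref{lem:rate} and \eqref{eq:lln}, Theorems~\ref{thm:large} and \ref{thm:four} follow once we verify (H1)--(H3) with $\zeta_j=0$. For Theorem~\ref{thm:large}, we have $\epsilon=1$ and take $\lambda=\gamma-u$.

\subsection{Proof of Theorem~\ref{thm:large} for $d\ge5$}\label{subsec:high}

Take $R=n^{1/(d-2)}$, $m=\lfloor R\rfloor$ and $N=\lfloor n/m\rfloor$, so that $b\sim b_n$ and $x\sim n$. Hypothesis (H1) and the bound $\E U=o(x)$ follow from \eqref{eq:lln}. By Hoeffding's inequality, $\PP(|W|>\eta n)\le2e^{-2\eta^2N}$, which gives (H3).

For (H2), we discard the blocks that interact strongly with the past. Let
\[
\Phi_j=\frac1m\sum_{t\in I_j}\ \sum_{s<(j-1)m}K^{\alpha R}(S_t-S_s),\qquad\mathcal G=\{j:\Phi_j\le1\}.
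\]
The left side of the inequality in (H2) is at most $2m\sum_j\min(1,\Phi_j)$. So it suffices to find, for given $\eta$ and $M$, an $\alpha\in(0,\eta)$ such that for large $n$
\begin{equation}\label{eq:prune}
\PP\Big(\frac1N\sum_j\min(1,\Phi_j)>4\eta\Big)\le e^{-Mb}.
\end{equation}

Put $\theta=\eta^2/M$, and group the blocks into windows of $k=\lfloor\theta N/b\rfloor$ blocks. Then $k\to\infty$ and $km\sim\theta R^2$. Consider a window starting at time $t_0$, condition on the walk up to $t_0$, and let $j$ be a block of this window. By \eqref{eq:green}, the terms of $\Phi_j$ with $s\ge t_0$ have conditional mean at most
\[
\frac Cm\sum_{t=0}^{m-1}\sum_{s\ge1}(s+t)^{-3/2}\le Cm^{-1/2}.
\]
Suppose $j$ is not among the first $\lceil\eta k\rceil$ blocks of the window. Then $t-t_0\ge\eta\theta R^2/2$ for $t\in I_j$. So the terms with $s<t_0$ have conditional mean at most
\[
Cn(\eta\theta R^2)^{-d/2}\sum_yK^{\alpha R}(y)\le C\alpha^2(\eta\theta)^{-d/2},
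\]
where we used $nR^2\le R^d$.

For small $\alpha$ and large $n$, the average of $\min(1,\Phi_j)$ over the window therefore has conditional mean at most $2\eta$. These averages lie in $[0,1]$, and each is determined by the walk up to the end of its window. There are $(1+o(1))b/\theta$ complete windows. By the Azuma--Hoeffding inequality, the mean of their averages exceeds $3\eta$ with probability at most $e^{-(2+o(1))Mb}$. Only $o(N)$ blocks remain, so \eqref{eq:prune} follows. \qed

\subsection{Proof of Theorems~\ref{thm:large} and \ref{thm:four} for $d=4$}

Take $b=b_n$, $R=\sqrt{n/b}$, $N=2^L\asymp b^2$ and $m=\lfloor n/N\rfloor$. Then $\epsilon_n=b/\log n$ and $x=\varrho^2nb$. Lemma~\ref{lem:Z} reads
\begin{equation}\label{eq:Z4}
\|Z_k(r)\|_p\le C\min\big(pk,\ p^{3/2}\sqrt k\,r\big).
\end{equation}
We use Bernstein's inequality in the following form. If $Y_1,\dots,Y_k$ are independent and centered, and $\|Y_j\|_p\le sp$ for all $p\ge1$, then $\|\sum_jY_j\|_p\le Cs(\sqrt{kp}+p)$. With \eqref{eq:Z4}, this gives
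\begin{equation}\label{eq:levels4}
\|\Xi_l(\infty)\|_p\le Cn(1+2^{-l}p),\qquad\|\Xi_l(r)\|_p\le Cp^{3/2}\sqrt{2^ln}\,r.
\end{equation}

\emph{Hypothesis \textup{(H1)}.} The first part follows from \eqref{eq:lln}, since $\log m\sim\log n$. Choose $L'$ with $2^{L'}\asymp n^{7/8}$, and let $q\asymp n^{1/8}$ be the largest length of an interval of level $L'$. Let $\Omega'$ be the event that $X(I)\le C_0\varrho|I|$ for all intervals $I$ of level $L'$. Cut each such $I$ into pieces of length of order $n^{1/16}$. By subadditivity, \eqref{eq:lln} and Hoeffding's inequality, for a large enough $C_0$ and large $n$,
\[
\PP(\Omega'^c)\le n\exp(-c\varrho^2n^{1/16})\le\exp(-n^{1/20}).
\]
Subadditivity also gives $\Omega'\subseteq\Omega$. Since $b=O(\log n)$, this proves (H1).

\emph{Recovering the logarithms.} We claim that on $\Omega'$, for all disjoint dyadic intervals $I,I'$ of level at most $L'$ and all $r\in[1,\infty]$,
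\begin{equation}\label{eq:logs}
\langle e_{S(I)},K^re_{S(I')}\rangle\le\sum_{s\in I}\sum_{t\in I'}\big(C\varrho^2K^{3r}+K^{3q}\big)(S_s-S_t).
\end{equation}
Since $e_{A\cup A'}\le e_A+e_{A'}$, it is enough to treat intervals of level $L'$. Suppose $S(I)$ and $S(I')$ are at distance at least $q$. Then all distances between their points agree up to a factor $3$, and the two equilibrium measures have masses at most $C_0\varrho|I|$ and $C_0\varrho|I'|$. This gives the first term. Otherwise all these distances are at most $3q$, and $e_A\le\mathbf 1_A$ gives the second term.

\emph{Hypothesis \textup{(H2)}.} Take $\mathcal G=\{1,\dots,N\}$. On $\Omega'$, by \eqref{eq:logs}, the sum in (H2) is at most
\[
\sum_{l\le L}\big(C\varrho^2\Xi_l(3\alpha R)+2\Xi_l(3q)\big).
\]
For $\Xi_l(3\alpha R)$ with $l>L_0$, use the first bound of \eqref{eq:levels4}. For all other terms, use the second. The $L^{Mb}$ norm of the sum is then at most
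\[
Cx\big(2^{L_0/2}M^{3/2}\alpha+2^{-L_0}M+L/b\big)+O(n^{2/3}).
\]
Here $L/b\to0$ and $n^{2/3}=o(x)$. Choose $L_0$ large and then $\alpha$ small, and apply \eqref{eq:markov} with a slightly larger $M$ to absorb $\PP(\Omega'^c)$.

\emph{Hypothesis \textup{(H3)}.} Let $L''=\lfloor\frac12\log_2n\rfloor$. For $l\le L''$ and $k=\lceil2^{-l}n\rceil\ge\sqrt n$, we claim that
\[
\|\chi_{l,u}\|_p\le Cp\varrho^2k\qquad\text{for all }p\ge1.
\]
For $p\ge\varrho^{-2}$ this holds because $\chi_{l,u}\le2k$. For smaller $p$, \eqref{eq:weights}, \eqref{eq:logs} and \eqref{eq:Z4} give
\[
\|\chi_{l,u}\|_p\le Cp\varrho^2k+Cp^{3/2}\sqrt k\,q+n\PP(\Omega'^c)^{1/p},
\]
and the last two terms are $O(\varrho^2k)$. This proves the claim.

In particular, $\E U=\sum_{l\le L}\E\Lambda_l\le CL\varrho^2n=o(x)$. Finally, \eqref{eq:dyadic} gives
\[
W=\sum_{L<l\le L''}\bar\Lambda_l-\sum_u\bar X(I_{L'',u}).
\]
Apply Bernstein's inequality to each $\bar\Lambda_l$ and Hoeffding's inequality to the last sum. For $p=Mb$, we get
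\[
\|W\|_p\le C\varrho^2n\big(\sqrt{p/N}+p/N\big)+C\sqrt p\,n^{3/4}=o(x).
\]
So $W/x$ is negligible, and (H3) holds. \qed

\begin{thebibliography}{99}
\bibitem{AO} A. Adhikari and I. Okada, \emph{Moderate deviations for the capacity of the random walk range in dimension four}, arXiv:2310.07685.
\bibitem{AP} A. Adhikari and J. Park, \emph{Capacity of the range of random walk: Moderate deviations in dimensions 4 and 5}, arXiv:2507.05585.
\bibitem{AS} A. Asselah and B. Schapira, \emph{Deviations for the capacity of the range of a random walk}, Electron. J. Probab. 25 (2020).
\bibitem{ASS1} A. Asselah, B. Schapira and P. Sousi, \emph{Capacity of the range of random walk on $\mathbb Z^d$}, Trans. Amer. Math. Soc. 370 (2018).
\bibitem{ASS2} A. Asselah, B. Schapira and P. Sousi, \emph{Capacity of the range of random walk on $\mathbb Z^4$}, Ann. Probab. 47 (2019).
\bibitem{BCR} R. Bass, X. Chen and J. Rosen, \emph{Large deviations for Riesz potentials of additive processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. 45 (2009).
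\bibitem{BBH} M. van den Berg, E. Bolthausen and F. den Hollander, \emph{Moderate deviations for the volume of the Wiener sausage}, Ann. of Math. 153 (2001).
\bibitem{BKLP} F. Brosset, T. Klein, A. Lagnoux and P. Petit, \emph{Large deviations at the transition for sums of Weibull-like random variables}, arXiv:2007.08164.
\bibitem{Chen} X. Chen, \emph{Random Walk Intersections: Large Deviations and Related Topics}, Amer. Math. Soc., 2010.
\bibitem{CM} D. Cioranescu and F. Murat, \emph{A strange term coming from nowhere}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997.
\bibitem{DO} A. Dembo and I. Okada, \emph{Capacity of the range of random walk: The law of the iterated logarithm}, arXiv:2208.02184.
\bibitem{DV} M. Donsker and S. R. S. Varadhan, \emph{Asymptotic evaluation of certain Markov process expectations for large time, I}, Comm. Pure Appl. Math. 28 (1975).
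\bibitem{HMO} P. Hitczenko, S. Montgomery-Smith and K. Oleszkiewicz, \emph{Moment inequalities for sums of certain independent symmetric random variables}, Studia Math. 123 (1997).
\bibitem{JO} N. Jain and S. Orey, \emph{On the range of random walk}, Israel J. Math. 6 (1968).
\bibitem{Kac} M. Kac, \emph{Probabilistic methods in some problems of scattering theory}, Rocky Mountain J. Math. 4 (1974).
\bibitem{LL} G. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge Univ. Press, 2010.
\bibitem{LG} J.-F. Le Gall, \emph{Propri\'et\'es d'intersection des marches al\'eatoires, I}, Comm. Math. Phys. 104 (1986).
\bibitem{Pis} G. Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'Analyse Fonctionnelle, \'Ecole Polytechnique, 1980--1981.
\bibitem{Sch} B. Schapira, \emph{Capacity of the range in dimension 5}, Ann. Probab. 48 (2020).
\bibitem{Sion} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. 8 (1958).
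\end{thebibliography}

\end{document}
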